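\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\Min}{\mathop{\rm Min}}
\newcommand{\Max}{\mathop{\rm Max}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\II}{\mathbb{I}}
\begin{document}

\title{Entanglement cost in fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convex roof of the generalized one-body entanglement entropy was evaluated
in [N. Gigena and R. Rossignoli, Phys.\ Rev.\ A {\bf 92}, 042326 (2015)] for one
copy of a fermion system with four single-particle levels. We extend this result
to any number of copies. The convex roof is first shown to be additive on states
of definite number parity, in any dimension, and not to be additive without this
condition. We then obtain the exact asymptotic cost of preparing, by Gaussian
protocols, any mixed state of definite parity with four or five levels from any
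entangled pure state of that size. The formula involves a single copy of the
target. For a maximally entangled source, it is the least weight that must be
removed from the target to leave a mixture of quasiparticle vacua. Finally, we
prove a sharp monogamy inequality for the fermionic concurrence, valid for any
number of modes and with no assumption on local parities. It gives the exact
cost of a maximally entangled state mixed with white noise on the whole Fock
space, a state which is known to be undistillable.
\end{abstract}
\maketitle

\section{Introduction}
Entanglement measures draw much of their meaning from tasks involving many copies
of a state. For distinguishable parties, the entanglement of formation
\cite{BD.96} is the convex roof of the entanglement entropy, and has a closed
form for two qubits \cite{W.98}. The number of Bell pairs needed per copy to
prepare the state is, however, its regularization over infinitely many copies
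\cite{HHT.01}. The two quantities differ in general \cite{Sh.04,Ha.09}, so that a
formula for one copy does not settle the cost.

For fermions, Gigena and Rossignoli \cite{GR.15} introduced an entropy $S^{\rm
qsp}$ of the generalized one-body density matrix, whose convex roof $E^{\rm qsp}$
vanishes exactly on mixtures of quasiparticle vacua. They evaluated $E^{\rm qsp}$
for four single-particle levels in terms of a fermionic concurrence, building on
\cite{Sch.01,Os.14}. The same resource, also called non-Gaussianity, makes
fermionic linear optics universal \cite{Br.06,FM.13,He.19}.

Later work has followed two main lines. The first concerns \emph{monotonicity}
under Gaussian protocols \cite{GDR.20,Ta.26,LB.26,TST.26}. Turkeshi, Sierant and
Tarabunga \cite{TST.26} proved it for all concave one-body entropies, deduced
upper bounds on conversion rates between pure states, and asked which rates are
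achievable. The convex roofs of these entropies are regarded as intractable in
general \cite{Ta.26}. The second line concerns \emph{distillation}. Luo and
Bakalov \cite{LuB.26} showed that a four-level state of definite parity can be
purified whenever its concurrence is nonzero, and that no state of full rank on
the Fock space can be purified. To our knowledge, the exact rate at which
entangled mixed states can be \emph{prepared} has not been determined.

In this paper we first show that $E^{\rm qsp}$ is additive on states of definite
parity, for any number of modes. The formula of \cite{GR.15} thus extends to
products of arbitrarily many four-level states. A stable form of the argument,
combined with the monotonicity theorem of \cite{TST.26}, turns any asymptotic
preparation protocol into a decomposition of a single copy of the target.

We then apply this reduction to four and five levels, where we obtain the exact
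cost of every state of definite parity from every entangled pure source [Eq.\
(\ref{cost})]. For four levels it is expressed through the concurrence, and can
exceed the bound given by $E^{\rm qsp}$ by an arbitrarily large factor. When both
parities are present additivity fails, and another tool is required. We prove a
monogamy inequality for the concurrence [Eq.\ (\ref{mono1})], which bounds the
cost of all four-level states and fixes it for the isotropic noisy states of
\cite{FM.13,Os.14,LuB.26}, including the undistillable ones.

\section{Formalism}
\subsection{One-body entropies and their convex roofs}
We consider $n$ fermion modes, or levels, with annihilation operators $c_j$ and
number parity $P$. All states are assumed to commute with $P$. A state has
\emph{definite parity} if it is supported in one eigenspace of $P$, as all pure
states then are. The operators $\gamma_{2j-1}=c_j+c_j^\dagger$ and
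$\gamma_{2j}=-i(c_j-c_j^\dagger)$ form an orthonormal basis of a real space of
dimension $2n$, whose unit vectors we call Majorana operators. Bogoliubov
transformations are the orthogonal transformations of this space. In this basis
the generalized one-body density matrix reads
\begin{equation}
\rho^{\rm qsp}_{ab}={\textstyle\frac12}\langle\gamma_b\gamma_a\rangle\,,
\end{equation}
and differs from $\II/2$ by an imaginary antisymmetric matrix. It is diagonalized
by quasiparticle operators $a_\nu$, with eigenvalues $f_\nu=\langle a_\nu^\dagger
a_\nu\rangle\leq 1/2$ and $1-f_\nu$.

Let $g$ be continuous and concave on $[0,1]$, with $g(p)=g(1-p)$ and $g(0)=0$. We
define
\begin{align}
S_g&={\textstyle\frac12}\,{\rm tr}\,g(\rho^{\rm qsp})=\sum_\nu g(f_\nu)\,,\\
E_g(\rho)&=\Min_{\{q_i,\Psi_i\}}\sum_i q_iS_g(\Psi_i)\,,
\end{align}
where the minimum runs over the decompositions $\rho=\sum_i
q_i|\Psi_i\rangle\langle\Psi_i|$. The binary entropy $g=h$ gives the quantities
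$S^{\rm qsp}$ and $E^{\rm qsp}$ of \cite{GR.15}. The function $E_g$ is convex.
The function $S_g$ is concave in the state, because ${\rm tr}\,g$ is concave and
$\rho^{\rm qsp}$ is linear, and hence $E_g\leq S_g$.

We call a state \emph{unentangled} if it is a mixture of quasiparticle vacua.
This includes all Gaussian states, and in particular the reduced states of a
vacuum \cite{FM.13}.

We will also need the functions $g_t(p)=\Min[p,1-p,t]$, with $0<t\leq 1/2$, and
the number of \emph{active} modes
\begin{equation}
\cN(\Psi)=\#\{\nu:f_\nu>0\}=\lim_{t\to0}S_{g_t}(\Psi)/t\,,\label{null}
\end{equation}
known as the Gaussian nullity \cite{MH.25}. The limit is monotone increasing.
Since $f_\nu=0$ means $a_\nu|\Psi\rangle=0$, a pure state is the product of a
state of its active modes and the vacuum of the others.

\subsection{Additivity}
Let the modes be divided into $k$ blocks, and let $\rho_j$ be the reduced state
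of block $j$ in a state $\rho$. {\it If every $\rho_j$ has definite parity, then
\begin{equation}
E_g(\rho)\geq\sum_{j=1}^k E_g(\rho_j)\,,\label{add}
\end{equation}
with equality for $\rho=\rho_1\otimes\cdots\otimes\rho_k$.}

{\it Proof:} Every $|\Psi_i\rangle$ in a decomposition of $\rho$ lies in its
support, and so has definite parity in each block. A product of two Majorana
operators from different blocks changes these parities, and has zero average.
Thus $\rho^{\rm qsp}$ is block diagonal for $|\Psi_i\rangle$, however entangled
the blocks may be. Denoting its reduced states by $\rho_{ij}$, we have
\[S_g(\Psi_i)=\sum_jS_g(\rho_{ij})\geq\sum_jE_g(\rho_{ij})\,.\]
Averaging over $i$ and using convexity gives (\ref{add}). For a product state,
the product of optimal decompositions attains the bound. \qed

Approximate preparations need not respect the parity of each block, so we require
a stable version of this argument. {\it For a pure state of $k$ blocks of $n$
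modes, let $\delta_j$ be the probability that block $j$ does not have a
prescribed parity. Then}
\begin{equation}
\Big|S_{g_t}(\Psi)-\sum_jS_{g_t}(\rho_j)\Big|\leq n\sum_j\sqrt{\delta_j}\,.
\label{stab}
\end{equation}

{\it Proof:} Let $\Delta$ be $\rho^{\rm qsp}$ minus its diagonal blocks, and
$\Delta_j$ the $2n$ rows of $\Delta$ belonging to block $j$. As $\Delta_j$ is
imaginary, its operator norm is attained on real vectors. It is therefore the
maximum of $\frac12|\langle\gamma'\gamma\rangle|$ over Majorana operators
$\gamma$ inside and $\gamma'$ outside the block. The unitary $\gamma'\gamma$
reverses the parity of the block, which gives
$|\langle\gamma'\gamma\rangle|\leq2\sqrt{\delta_j(1-\delta_j)}$. Hence
$\|\Delta\|_1\leq2n\sum_j\sqrt{\delta_j}$. By Lidskii's theorem \cite{Bh.97},
removing $\Delta$ moves the ordered eigenvalues by a total of at most
$\|\Delta\|_1$. Since $g_t$ has Lipschitz constant 1, Eq.\ (\ref{stab}) follows.
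\qed

A weaker form of (\ref{add}) holds with no condition on parities. Let $D(\rho)$
be the distance in trace norm from $\rho$ to the unentangled states. {\it For
blocks of $n$ modes there is a constant $L_n$, independent of $k$, such that
every state satisfies}
\begin{equation}
E^{\rm qsp}(\rho)\geq L_n^{-1}\sum_jD^2(\rho_j)\,.\label{faith}
\end{equation}

{\it Proof:} As $D^2$ is convex, we may take a pure state $|\Psi\rangle$. Write
$\gamma_a=\alpha_a+\alpha_a^\dagger$, with $\alpha_a$ a combination of the
$a_\nu$ of this state. Then $\|\alpha_a\|=1$ and
\[\sum_a\|\alpha_a\Psi\|^2=2\sum_\nu f_\nu\leq S^{\rm qsp}(\Psi)\,.\]
Normal ordering expresses any monomial in the $\gamma_a$ of block $j$ as its
vacuum average plus terms that end with some $\alpha_a$ or begin with some
$\alpha_a^\dagger$, with $a$ in the block. The number and size of these terms are
bounded in terms of $n$. The squared distance from $\rho_j$ to the reduced state
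of the vacuum is thus at most $L_n\sum_{a\in j}\|\alpha_a\Psi\|^2$. Summing over
$j$ gives (\ref{faith}). \qed

\subsection{Gaussian protocols and entanglement cost}
A Gaussian protocol is built from Bogoliubov transformations, ancillary modes in
the vacuum, occupation measurements and the discarding of modes, with classical
randomness and feed-forward. A discarded mode may be regarded as measured, so
that a pure input $|\Psi\rangle$ leads to an ensemble $\{p_s,\Psi_s\}$ of pure
outputs. We will use two results of \cite{TST.26} (Theorem 2 and Proposition 1
there): for every such ensemble, every $g$ as above and every outcome with
$p_s>0$,
\begin{align}
\sum_sp_sS_g(\Psi_s)&\leq S_g(\Psi)\,,\label{mon}\\
\cN(\Psi_s)&\leq\cN(\Psi)\,.\label{monN}
\end{align}

The \emph{cost} $E_C(\rho|\psi)$ of a state $\rho$ from a pure source
$|\psi\rangle$ is the infimum of the numbers $r$ for which Gaussian protocols
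take $\lfloor rk\rfloor$ copies of $|\psi\rangle$ to states $\omega_k$ with
$\|\omega_k-\rho^{\otimes k}\|_1\to0$ as $k\to\infty$. Our lower bounds will use
only the weaker condition
\begin{equation}
\bar\omega_k\equiv\frac1k\sum_{j=1}^k(\omega_k)_j\to\rho\label{marg}
\end{equation}
on the reduced states, and so allow arbitrary correlations between the copies.
For instance, Eqs.\ (\ref{faith}) and (\ref{mon}) give $rS^{\rm qsp}(\psi)\geq
D^2(\rho)/L_n$. Every entangled state thus has a positive cost.

For definite parity, the many-copy problem can be reduced to one copy. {\it Let
$\rho$ have definite parity, and let $\omega_k$ satisfy (\ref{marg}). Suppose
that each $\omega_k$ has a decomposition with $\sum_sp_sS_{g_t}(\Psi_s)\leq
kB(t)$ for all $t$. Then $\rho$ has a finite decomposition $\{q_i,\Psi_i\}$
satisfying both}
\begin{align}
\sum_iq_i\,\cN(\Psi_i)&\leq\sup_tB(t)/t\,,\label{red1}\\
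\sum_iq_iS_{g_{1/2}}(\Psi_i)&\leq B(1/2)\,.\label{red2}
\end{align}

{\it Proof:} Choose $s$ with probability $p_s$ and a block $j$ uniformly. Then
choose an eigenvector, of definite parity, of the reduced state of
$|\Psi_s\rangle$ in that block, with probability equal to its eigenvalue. This
defines a probability measure $\mu_k$ on the pure states of $n$ modes, with mean
$\bar\omega_k$. Eq.\ (\ref{stab}) and the concavity of $S_{g_t}$ and of the
square root give
\[\int S_{g_t}\,d\mu_k\leq B(t)+n\sqrt{\bar\delta_k}\,,\]
where $\bar\delta_k\to0$ is the weight in $\bar\omega_k$ of the parity opposite
to that of $\rho$. By compactness, a subsequence of $\mu_k$ converges weakly to a
measure $\mu$ with mean $\rho$. Since $S_{g_t}$ is continuous, $\int
S_{g_t}d\mu\leq B(t)$ for all $t$ simultaneously. Taking $t=1/2$, and then
$t\to0$ with monotone convergence in (\ref{null}), gives both bounds for $\mu$.
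Finally, the mean of a bounded random vector in finite dimension lies in the
convex hull of its values. Applied to
$(|\Psi\rangle\langle\Psi|,\cN,S_{g_{1/2}})$, this replaces $\mu$ by a finite
decomposition. \qed

The same compactness, with the lower semicontinuity of $\cN$, shows that the
minima over decompositions written below are attained.

As a first application, suppose that the source may be \emph{any} pure state of
$\lfloor rk\rfloor$ modes. {\it For $\rho$ of definite parity and any $n$, the
infimum of the admissible $r$ is}
\begin{equation}
r_{\rm modes}(\rho)=\Min_{\{q_i,\Psi_i\}}\sum_iq_i\,\cN(\Psi_i)\,.\label{modes}
\end{equation}

{\it Proof:} The lower bound is (\ref{red1}) with $B(t)=rt$. Conversely, take as
source $\lceil(q_i+\varepsilon)k\rceil$ copies of the active part of each
$|\Psi_i\rangle$. For each output, draw a label $i$ with probability $q_i$ and
rebuild $|\Psi_i\rangle$ from one such copy. The probability of exhausting the
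supply tends to zero. \qed

\section{The case of four and five levels}
\subsection{Pure states}
For $n=4$ or 5, every pure state takes in a suitable quasiparticle basis the form
\begin{equation}
|\Psi\rangle=\sqrt{1-f}\,|0\rangle+\sqrt f\,a_1^\dagger a_2^\dagger
a_3^\dagger a_4^\dagger|0\rangle\,,\quad f\leq{\textstyle\frac12}\label{nf}
\end{equation}
(see \cite{GR.15,SL.14}). Indeed, take as $|0\rangle$ a vacuum of maximal overlap
with $|\Psi\rangle$. The two-quasiparticle amplitudes vanish by stationarity. The
remainder has four quasiparticles and at most one hole, so it is a Slater
determinant, and maximality gives $f\leq1/2$. Thus $S_g=4g(f)$, and $\cN=4$
whenever $f>0$. The concurrence is $C=2\sqrt{f(1-f)}$, or equivalently
\begin{equation}
f=F(C)\equiv{\textstyle\frac12}\big(1-\sqrt{1-C^2}\big)\,,
\end{equation}
where $F$ is increasing and convex. We denote by $|\Phi\rangle$ the maximally
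entangled four-level state, with $f=1/2$ and even parity. From now on the source
$|\psi\rangle$ is a state (\ref{nf}) with parameters $f_0>0$ and $C_0$.

The known two-qubit conversions \cite{JP.99,Vi.00} have a Gaussian counterpart.
{\it One copy of $|\psi\rangle$ can be converted into any finite ensemble
$\{q_i,\Psi_i\}$ of four- or five-level states with}
\begin{equation}
\bar f\equiv\sum_iq_if_i\leq f_0\,.\label{conv}
\end{equation}

{\it Proof:} Choose $z\in[0,1]$ with $(1-z)\bar f+z(1-\bar f)=f_0$. To each $i$
assign two outcomes $x$, with $(q_x,p_x)=((1-z)q_i,f_i)$ and $(zq_i,1-f_i)$. Then
$\sum_xq_xp_x=f_0$, so the operators
\[K_x=\sqrt{\frac{q_x(1-p_x)}{1-f_0}}\,a_1a_1^\dagger
+\sqrt{\frac{q_xp_x}{f_0}}\,a_1^\dagger a_1\]
satisfy $\sum_xK_x^2=\II$. This measurement is a Gaussian protocol (see
Appendix). Outcome $x$ has probability $q_x$ and leaves the state (\ref{nf}) with
$p_x$ in place of $f$. Particle-hole transformations exchange $p_x$ and $1-p_x$,
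and a final Bogoliubov transformation produces $|\Psi_i\rangle$. \qed

{\it Real representation.} For $n=4$, the eight $\gamma_a$ can be represented by
real symmetric $16\times16$ matrices, with $P=\pm\gamma_1\cdots\gamma_8$
diagonal. Bogoliubov transformations are then real orthogonal matrices, up to a
phase. Complex conjugation exchanges $a_\nu$ and $a_\nu^\dagger$, and so maps any
vacuum to the corresponding fully occupied state. Eq.\ (\ref{nf}) then gives
\begin{equation}
C(\Psi)=|\Psi^T\Psi|\,.
\end{equation}
Conjugation is here the dualization of \cite{GR.15}.

\subsection{Mixed states of definite parity and evaluation of the cost}
Let $\rho=ZZ^\dagger$ be a four-level state of definite parity, with $Z$ an
$8\times8$ matrix, and let $d_1\geq\dots\geq d_8$ be the singular values of
$Z^TZ$. The convex roof of the concurrence is \cite{Os.14,GR.15}
\begin{equation}
C(\rho)=\Max\Big[d_1-\sum_{l\geq2}d_l,\,0\Big]\,.\label{conc}
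\end{equation}
It is attained by a decomposition whose members all have concurrence $C(\rho)$
(see Appendix), which leads to the formula $E^{\rm qsp}=4h(F(C(\rho)))$ of
\cite{GR.15}. By (\ref{add}) we now have, for any number of such states,
\begin{equation}
E^{\rm qsp}(\rho_1\otimes\cdots\otimes\rho_k)=4\sum_jh\big(F(C(\rho_j))\big)\,.
\label{Ek}
\end{equation}
The right-hand side is also a lower bound for every state of $4k$ modes with
these reduced states.

For distinguishable parties, additivity would identify the convex roof with the
cost. Here the answer is different. {\it For every state $\rho$ of definite
parity with four or five levels,}
\begin{equation}
E_C(\rho|\psi)=\Min_{\{q_i,\Psi_i\}}\Max\Big[\sum_{i:f_i>0}q_i\,,\;
\frac1{f_0}\sum_iq_if_i\Big]\,.\label{cost}
\end{equation}

{\it Proof:} If $r$ is achievable, Eq.\ (\ref{mon}) allows us to apply
(\ref{red1})--(\ref{red2}) with $B(t)=4r\Min[f_0,t]$. We obtain one decomposition
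for which both entries in (\ref{cost}) are at most $r$.

Conversely, take any decomposition and collect its entangled members, writing
$\rho=\lambda\sigma+(1-\lambda)\tau$ with $\lambda=\sum_{f_i>0}q_i$ and $\tau$
unentangled. We may assume $\lambda>0$. The members of $\sigma$ have mean $\bar
f=\sum_iq_if_i/\lambda$. We apply (\ref{conv}), adding the vacuum as a failure
outcome if $\bar f>f_0$. One copy of $|\psi\rangle$ then yields $\sigma$ with
heralded probability $\Min[1,f_0/\bar f]$. For each of the $k$ outputs
independently, we prepare $\tau$ at no cost with probability $1-\lambda$, and
otherwise repeat this step until it succeeds. The result is exactly
$\rho^{\otimes k}$, and the mean number of copies used per output is
$\Max[\lambda,\lambda\bar f/f_0]$. For any larger $r$, the probability of needing
more than $\lfloor rk\rfloor$ copies tends to zero by the law of large numbers.
\qed

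For an entangled pure target, Eq.\ (\ref{cost}) gives $\Max[1,f/f_0]$. The rate
bound of \cite{TST.26} is thus attained in these dimensions.

The minimization can be carried further with (\ref{conc}). {\it For four levels
and $C(\rho)\geq C_0$,
\begin{equation}
E_C(\rho|\psi)=\frac{1-\sqrt{1-C^2(\rho)}}{1-\sqrt{1-C_0^2}}\,,\label{c1}
\end{equation}
while for $C(\rho)\leq C_0$,
\begin{equation}
E_C(\rho|\psi)=\Min\{\lambda\in[0,1]:\rho=\lambda\sigma+(1-\lambda)\tau\}\,,
\label{c2}
\end{equation}
where $\sigma$, $\tau$ are states with $C(\sigma)\leq C_0$ and $C(\tau)=0$.}

{\it Proof:} By convexity of $F$, every decomposition has $\sum_iq_if_i\geq
F(C(\rho))$, with equality for the one with equal concurrences. If $C(\rho)\geq
C_0$, the second entry in (\ref{cost}) is then always at least 1, and (\ref{c1})
follows.

Let now $C(\rho)\leq C_0$. Given $\lambda$, $\sigma$ and $\tau$ as in (\ref{c2}),
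we decompose $\sigma$ with equal concurrences and $\tau$ into vacua. Both entries
in (\ref{cost}) are then at most $\lambda$. In particular $E_C\leq1$. Conversely,
take an optimal decomposition in (\ref{cost}), and suppose $E_C>0$. Complete its
entangled part with unentangled members, or fractions of them, until it has
weight $E_C$. After normalization this part is a state $\sigma$ with mean $\bar
f\leq f_0$, so that $C(\sigma)\leq C_0$. The remainder is unentangled. \qed

For the source $|\Phi\rangle$, the first entry in (\ref{cost}) always dominates,
and
\begin{equation}
E_C(\rho|\Phi)=w(\rho)\,,\label{w}
\end{equation}
where $w(\rho)$ is the least $\lambda$ such that $\rho\geq(1-\lambda)\tau$ for
some unentangled state $\tau$. This is the fermionic version of the weight of
Lewenstein and Sanpera \cite{LS.98}. The lower bound in (\ref{w}) needs only
(\ref{monN}), which gives $B(t)=4rt$. It therefore holds even under
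postselection.

A fully explicit case is that of four-level states with $\rho^{\rm qsp}=\II/2$.
The antisymmetric even monomials in the $\gamma_a$ have degree 2 or 6, and those
of degree 6 reduce to degree 2 within a parity sector. Such a state is therefore
a real matrix. It has real, hence maximally entangled, eigenvectors, and the
$d_l$ are its eigenvalues. Subtracting $C(\rho)$ from the largest one leaves an
operator with zero concurrence. We may then take $\lambda=C(\rho)/C_0$ in
(\ref{c2}), and convexity of $C$ excludes smaller values. Hence
\begin{equation}
E_C(\rho|\psi)=C(\rho)/C_0\quad{\rm if}\;\;\rho^{\rm qsp}=\II/2,\;C(\rho)\leq C_0\,.
\label{c3}
\end{equation}

\subsection{Mixed states of indefinite parity and monogamy of the concurrence}
A general four-level state is a mixture $\rho=p_+\rho_++p_-\rho_-$ of even and
odd states. We set
\begin{equation}
C_\pm(\rho)=p_\pm C(\rho_\pm)\,,
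\end{equation}
which are convex and continuous functions of $\rho$.

We first show that additivity is lost. {\it The state
$\rho_*=\frac12(|\Phi\rangle\langle\Phi|+\gamma_8|\Phi\rangle\langle\Phi|\gamma_8)$
satisfies}
\begin{equation}
E^{\rm qsp}(\rho_*^{\otimes k})=4k-\lfloor k/2\rfloor\,.\label{nonadd}
\end{equation}

{\it Proof:} Since $\langle\Phi|\gamma_a\gamma_b|\Phi\rangle=\delta_{ab}$, the
operators $\gamma_a$ ($a\leq7$) and $\gamma_a\gamma_b$ ($a\neq b$) have no matrix
elements within the support of $\rho_*$. For a state in the support of
$\rho_*^{\otimes k}$, the antisymmetric matrix $\rho^{\rm qsp}-\II/2$ is then
confined to the $k$ operators $\gamma_8^{(j)}$, and has rank at most $2\lfloor
k/2\rfloor$. This gives the lower bound. The operators
$i\gamma_8^{(2l-1)}\gamma_8^{(2l)}$ commute with each other, with $P$ and with
$\rho_*^{\otimes k}$. A common eigenbasis gives a decomposition whose members
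have $\lfloor k/2\rfloor$ inactive modes, and attains the bound. \qed

Parity superselection is known to spoil the additivity and monogamy of other
fermionic measures \cite{DA.14,Sa.26}. The saving in (\ref{nonadd}) arises when
both parity sectors are entangled. We now show that, as far as active modes are
concerned, no saving is possible for the concurrence of a single sector.

{\it Let $|\Psi\rangle$ be a pure state of any number of modes, and let
$\rho_1,\dots,\rho_k$ be the reduced states of disjoint blocks of four modes.
Then}
\begin{align}
\sum_j\Max[C_+(\rho_j),C_-(\rho_j)]&\leq{\textstyle\frac14}\,\cN(\Psi)\,,
\label{mono1}\\
\sum_j[C_+(\rho_j)+C_-(\rho_j)]&\leq{\textstyle\frac5{16}}\,\cN(\Psi)\,.
\label{mono2}
\end{align}
Eq.\ (\ref{mono1}) is an equality for $|\Phi\rangle^{\otimes k}$. The constant in
(\ref{mono2}) cannot be less than $2/7$, as shown by the state
$(1+i\gamma_8^{(1)}\gamma_8^{(2)})|\Phi\rangle|\Phi\rangle/\sqrt2$, which has
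$\cN=7$. The monogamy relations of \cite{CKW.00,Ne.26} limit the correlations
\emph{between} subsystems, whereas these limit the entanglement \emph{within}
them.

{\it Proof:} Let $\Pi$ and $\Pi_j$ be the projectors, in the space of Majorana
operators, onto the active modes and onto block $j$. The numbers
$e_j=\frac18{\rm tr}\,\Pi_j\Pi$ lie in $[0,1]$ and satisfy
$\sum_je_j\leq\cN/4$. It is then enough to prove, for one block,
\begin{equation}
C_\pm\leq e\,,\qquad C_++C_-\leq{\textstyle\frac54}\,e\,.\label{loc}
\end{equation}

i) {\it Reduction to eight modes.} Choose Majorana operators $\xi_1,\dots,\xi_8$
of the block which diagonalize $\Pi_j\Pi\Pi_j$, with eigenvalues $x_a^2$. Their
active components are mutually orthogonal, and so are the inactive ones. Thus
\begin{equation}
\xi_a=x_a\eta_a+y_a\zeta_a\,,\quad x_a^2+y_a^2=1\,,\quad
e={\textstyle\frac18}\sum_ax_a^2\,,
\end{equation}
with $x_a,y_a\geq0$, and with $\eta_a$ and $\zeta_a$ orthonormal Majorana
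operators of the active and inactive parts. If some $x_a$ or $y_a$ vanish, we
complete these families by adding spectator modes in the vacuum to each part.

The state of the $\eta_a$ and $\zeta_a$ is the product of a four-level state and
a Gaussian four-level state. By convexity of $C_\pm$, we may take the first to be
a pure state $\phi$ and the second a vacuum $G$. We use the real matrices
$\eta_a=\gamma_a\otimes\II$ and $\zeta_a=P\otimes\gamma_a$, and set
\[U=\prod_a\exp({\textstyle\frac12}\theta_a\eta_a\zeta_a)\,,\quad
(\cos\theta_a,\sin\theta_a)=(x_a,y_a)\,.\]
This matrix is real orthogonal, and $\xi_a=U^T\eta_aU$. The state of the block is
therefore $ZZ^\dagger$, where $Z$ is the $16\times16$ matrix of coefficients of
$U(\phi\otimes G)$. This vector has definite total parity, so
\begin{equation}
Z^TZ={\rm Tr}_1\big[U(\phi\phi^T\otimes GG^T)U^T\big]\label{ZZ}
\end{equation}
consists of two $8\times8$ blocks. Their singular values give $C_+$ and $C_-$
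through (\ref{conc}).

ii) {\it Evaluation of $Z^TZ$.} For $I\subset\{1,\dots,8\}$, let $\gamma_I$,
$x_I$, etc., denote ordered products over $I$. The matrix $\phi\phi^T$ is
symmetric and commutes with $P$, and hence
\[\phi\phi^T={\textstyle\frac14}\sum_{|I|=0,4,8}u_I\gamma_I\,,\quad
\sum_I|u_I|^2=1\,,\quad u_\emptyset={\textstyle\frac14}\phi^T\phi\,.\]
Write the annihilation operators of $G$ as $b_l=\sum_aV_{al}\gamma_a/\sqrt2$,
where the $8\times8$ matrix $(V,\bar V)$ is unitary. As the conjugate of $G$ is
the fully occupied state, we can choose the phase of $G$ so that
\[GG^T=b_1b_2b_3b_4={\textstyle\frac14}\sum_{|J|=4}v_J\gamma_J\,,\]
where $v_J$ is the minor of $V$ with rows $J$. From $PG=\pm G$ we get
$|v_J|=|v_{J^c}|$, with $J^c$ the complement of $J$. The diagonal elements of
$VV^\dagger$ equal $1/2$. The Cauchy--Binet formula and the inequality of
arithmetic and geometric means then give, for any $z_a\geq0$,
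\begin{equation}
\sum_J|v_J|^2z_J={\rm Det}[V^\dagger{\rm diag}(z)V]
\leq\Big({\textstyle\frac18}\sum_az_a\Big)^4.\label{CB}
\end{equation}

Now $U\eta_aU^T=x_a\eta_a-y_a\zeta_a$ and $U\zeta_aU^T=y_a\eta_a+x_a\zeta_a$,
while $\eta_a\zeta_a$ is invariant. The partial trace removes every even monomial
containing some $\eta_a$. For $|I|$, $|J|$ even, ${\rm Tr}_1[U\eta_I\zeta_JU^T]$
thus vanishes unless $I$ and $J$ are disjoint, in which case it equals
$\pm16\,y_Ix_J\gamma_{I\cup J}$. As $|J|=4$, only $I=\emptyset$ and $I=J^c$
contribute to (\ref{ZZ}), and
\begin{equation}
Z^TZ=M+\kappa P\,,
\end{equation}
with
\[M=\frac{\phi^T\phi}{4}\sum_Jv_Jx_J\gamma_J\,,\quad
\kappa=\sum_J\pm\,u_{J^c}v_J\,y_{J^c}x_J\,.\]
We apply (\ref{CB}) to $M$ with $z_a=x_a^2$. For $\kappa$ we use the
Cauchy--Schwarz inequality, $x_J\leq1$ and $|v_J|=|v_{J^c}|$, and then (\ref{CB})
with $z_a=y_a^2$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, this yields
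\begin{equation}
\|M\|_2\leq e^2\,,\qquad|\kappa|\leq(1-e)^2\,.\label{Mk}
\end{equation}

iii) {\it Singular values.} Each block of $Z^TZ$ has the form $M'\pm\kappa\II$,
where $M'$ is the corresponding block of $M$ and is traceless. The modulus of the
trace of the block is at most the sum of its singular values $d_l$, so
\begin{align*}
\|M'\|_2^2&\geq\sum_ld_l^2-{\textstyle\frac18}\Big(\sum_ld_l\Big)^2\\
&\geq{\textstyle\frac78}\Big(d_1-{\textstyle\frac17}\sum_{l\geq2}d_l\Big)^2.
\end{align*}
The last bracket is at least the concurrence of the block. Adding the two blocks
and using (\ref{Mk}), we find
\begin{equation}
C_+^2+C_-^2\leq{\textstyle\frac87}\,e^4\,.\label{quad}
\end{equation}
For $e\leq1/2$ this implies $C_\pm\leq e$. For $e\geq1/2$ we use instead
\[C_\pm\leq d_1\leq e^2+(1-e)^2\leq e\,.\]
Finally, $C_++C_-$ is at most 1, and at most $4e^2/\sqrt7$ by (\ref{quad}). It is
then at most the geometric mean $(4/\sqrt7)^{1/2}e\leq\frac54e$. This proves
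(\ref{loc}). \qed

We can now bound the cost without any parity assumption. {\it Every four-level
state satisfies
\begin{align}
E_C(\rho|\Phi)&\geq\Max\big[C_+,\,C_-,\,{\textstyle\frac45}(C_++C_-)\big]\,,
\label{low}\\
E_C(\rho|\Phi)&\leq p_+w(\rho_+)+p_-w(\rho_-)\,.\label{up}
\end{align}
If one of the states $\rho_\pm$ is unentangled and the other has $\rho^{\rm
qsp}=\II/2$, the bounds coincide and}
\begin{equation}
E_C(\rho|\Phi)=C_+(\rho)+C_-(\rho)\,.\label{exact}
\end{equation}

{\it Proof:} By (\ref{monN}), each pure output obtained from $\lfloor rk\rfloor$
copies of $|\Phi\rangle$ has $\cN\leq4rk$. Eqs.\ (\ref{mono1})--(\ref{mono2}) and
convexity give $C_\pm(\bar\omega_k)\leq r$ and
$C_+(\bar\omega_k)+C_-(\bar\omega_k)\leq5r/4$. Eq.\ (\ref{low}) follows by
continuity, again even under postselection. For (\ref{up}), we draw the parity of
each output at random and use the protocol that attains (\ref{w}). Eq.\
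(\ref{exact}) then follows from (\ref{c3}) with $C_0=1$. \qed

As an example, let $\II_\pm$ be the projectors onto the parity sectors and
consider the isotropic states
\begin{equation}
\rho=p_0|\Phi\rangle\langle\Phi|+\frac{p_1}7(\II_+-|\Phi\rangle\langle\Phi|)
+\frac{p_2}8\,\II_-\,.
\end{equation}
Every four-level state can be brought to this form by Gaussian twirling
\cite{LuB.26}. Eq.\ (\ref{exact}) gives, on the whole family,
\begin{equation}
E_C(\rho|\Phi)=\Max[p_0-p_1,0]\,.
\end{equation}
The state $p|\Phi\rangle\langle\Phi|+(1-p)\II_+/8$ examined in \cite{GR.15} thus
costs $C=\Max[(7p-3)/4,0]$. The bound obtained from (\ref{Ek}) and (\ref{mon}) is
only $h(F(C))$, which is of order $C^2\log(1/C)$ near the threshold. For white
noise on the whole Fock space \cite{FM.13,Os.14},
$\rho=p|\Phi\rangle\langle\Phi|+(1-p)\II/16$, we obtain
\begin{equation}
E_C(\rho|\Phi)=\Max\big[{\textstyle\frac{11p-3}8},0\big]\,.
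\end{equation}
For $3/11<p<1$ this state has full rank, and by Theorem 2 of \cite{LuB.26} no
number of its copies can be purified to $|\Phi\rangle$. It is therefore a bound
entangled state with an exactly known, positive cost.

\section{Conclusions}
The four-level formula of \cite{GR.15} has been extended to arbitrarily many
copies. On states of definite parity, the convex roofs of all concave one-body
entropies are additive, and the number of source modes needed per copy is the
convex roof of the number of active modes. For four and five levels, the cost from
any entangled pure source of that size is determined by two features of a
decomposition of one copy: the weight of its entangled members and their mean
occupation $f$. Collective operations and correlations between the outputs bring
no saving.

When both parities are present, $E^{\rm qsp}$ is no longer additive, but the
concurrence of each sector obeys a sharp monogamy inequality. This fixes the cost
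of all isotropic four-level states. For a general state of indefinite parity we
have only the bounds (\ref{low})--(\ref{up}), and we do not know whether the upper
one is always exact. The cost from a four-level source for targets with six or
more levels also remains open.

\appendix
\section{Gaussian measurements and optimal decompositions}
To implement the measurement used for (\ref{conv}), let $a=a_1$ and let $b$ be an
ancillary mode. On states with $b$ empty, the Bogoliubov transformation
\[\exp[\alpha(b^\dagger a^\dagger-ab)+\beta(b^\dagger a-a^\dagger b)]\]
acts as $K_0+b^\dagger(a+a^\dagger)K_1$, where
\begin{align*}
K_0&=\cos\alpha\;aa^\dagger+\cos\beta\;a^\dagger a\,,\\
K_1&=\sin\alpha\;aa^\dagger+\sin\beta\;a^\dagger a\,.
\end{align*}
We measure $b$ and, if it is occupied, apply the Bogoliubov transformation
$(a+a^\dagger)(b+b^\dagger)$. This realizes any two-outcome measurement with
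nonnegative operators diagonal in $a^\dagger a$. Any finite number of outcomes is
obtained by iteration.

The decomposition with equal concurrences follows by the argument of Wootters
\cite{W.98}. If $C(\rho)=0$, any optimal decomposition has this property.
Otherwise, Takagi's factorization lets us choose $Z$ with $Z^TZ={\rm
diag}(d_1,-d_2,\dots,-d_8)$. The real symmetric matrix $Z^TZ-C(\rho)\,{\rm
Re}\,Z^\dagger Z$ is traceless, so its diagonal vanishes in some real orthonormal
basis $\{o_i\}$. The vectors $z_i=Zo_i$ then satisfy
$\sum_iz_iz_i^\dagger=\rho$ and $z_i^Tz_i=C(\rho)\,z_i^\dagger z_i$.

\end{document}
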